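\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ntt}[equation]{}

\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\HSpin}{\operatorname{HSpin}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GP}{\mathrm{GP}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}

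\title[The Rost invariant and the Tits construction]{The Rost invariant does not detect the Tits construction in type $\E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The even component of the Rost invariant of a group of type $\E_8$ given by the Tits construction is a sum of two symbols. We show that this condition does not characterize the Tits construction, even up to field extensions of odd degree. Our counterexample is defined over a rational function field over $\qq$ and is split by a quadratic extension, and its Rost invariant is a sum of two symbols with a common slot. It comes from an exact criterion for a family of groups attached to $16$-dimensional quadratic forms.
\end{abstract}

\maketitle

\section{Introduction}

In the 1960s Jacques Tits \cite{Ti66} attached a Lie algebra of type $\E_8$ to every pair consisting of an octonion algebra and an Albert algebra. Over the real numbers and over number fields this gives all groups of type $\E_8$. Over a general field it does not, and one would like to recognize the groups obtained in this way by their invariants.

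The natural candidate is the Rost invariant. For a group given by the Tits construction it is a sum of two symbols modulo $2$ and one symbol modulo $3$ (see \cite[Section~11.6]{Ga09}). This already excludes most groups, for example those whose Rost invariant has order $4$ or $5$. Petrov and Rigby \cite{PR22} found restrictions on the Tits index of the output.

For smaller groups there are results in the opposite direction. Garibaldi and Petersson \cite{GaPe07} studied the groups of type $^2\E_6$ built from an Albert algebra and a quadratic extension. Geldhauser and Petrov \cite{GP24} showed that a group of type $^2\E_6$ is of this kind if it is split by a quadratic extension and its Rost invariant is a symbol. The corresponding question for $\E_8$ at the prime $2$ is the following.

\medskip

{\it Let $G$ be a group of type $\E_8$ whose Rost invariant is a sum of two symbols modulo $2$. Does $G$ arise from the Tits construction, at least after a field extension of odd degree?}

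\medskip

We answer this question in the negative (Theorem~\ref{main}). The answer remains negative if one requires in addition that $G$ is split by a quadratic extension and that the two symbols have a common slot. We know of no earlier example of this kind.

\medskip

In Section~\ref{sec3} we attach to a $16$-dimensional quadratic form $q\in I^3(E)$ a group of type $\E_8$ over the field of Laurent series over $E$. Producing anisotropic groups over such fields from subgroups of maximal rank is a standard method, used for instance by Tits in \cite{Ti90}. For anisotropic $q$ whose Arason invariant is not a symbol, we prove that the group arises from the Tits construction if and only if $q$ is an orthogonal sum of two scalar multiples of $3$-fold Pfister forms (Theorem~\ref{crit}).

\medskip

In Section~\ref{sec4} we exhibit a form $q$ which has no such decomposition, although its Arason invariant is a sum of two symbols. It is built from an $8$-dimensional form in $I^2$ of Clifford index $4$ without $4$-dimensional subforms in $I^2$. Forms of the latter kind were discovered by Hoffmann and Tignol \cite{HT98} and by Izhboldin and Karpenko \cite{IK00}. We obtain ours by the method of \cite{HT98}, from a failure of the common value property, and check that it keeps its properties over extensions of odd degree.

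\section{Preliminaries on quadratic forms and groups of type $\E_8$}

All fields have characteristic $0$.

\begin{ntt}[Quadratic forms]\label{qf}
Our references are \cite{Lam} and \cite{KMRT}. We write $H^n(F)$ for $H^n(F,\zz/2)$ and $(a_1,\ldots,a_n)$ for the symbol $(a_1)\cup\ldots\cup(a_n)$. The zero class counts as a symbol. We put $\pf{a_1,\ldots,a_n}=\bigotimes_i\langle 1,-a_i\rangle$ and denote by $\GP_n(F)$ the set of forms similar to $n$-fold Pfister forms. The Clifford invariant on $I^2(F)$ is denoted by $e_2$ and the Arason invariant on $I^3(F)$ by $e_3$.

By a theorem of Pfister, every $10$-dimensional form in $I^3(F)$ is the orthogonal sum of a hyperbolic plane and a form in $\GP_3(F)$.
\end{ntt}

\begin{ntt}[Laurent series]\label{laurent}
Let $F=E((c))$. Every quadratic form over $F$ can be written as $\psi_0\perp c\psi_1$ with $\psi_0$, $\psi_1$ defined over $E$. By Springer's theorem it is anisotropic if and only if the residue forms $\psi_0$ and $\psi_1$ are, and then these are unique up to isometry. Hence the residue forms of a subform of an anisotropic form $\psi$ are subforms of the residue forms of $\psi$.

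We have $H^n(F)=H^n(E)\oplus (c)\cup H^{n-1}(E)$, and the second component of a class is called its residue. A symbol over $F$ is either a symbol over $E$ or equals $(ec)\cup\sigma$, where $e\in E^\times$ and $\sigma$ is a non-zero symbol over $E$. In particular, the residue of a symbol is a symbol. Likewise, a Pfister form over $F$ is either defined over $E$ or is the product of $\pf{ec}$ with a Pfister form over $E$.

If $L/F$ is an extension of odd degree, then $L=E'((c'))$, where $E'/E$ has odd degree and $c'\equiv c$ modulo squares. Indeed, the ramification index $m$ is odd, and one can take $c'=c\varpi^{1-m}$ for any uniformizer $\varpi$ of $L$.
\end{ntt}

\begin{ntt}[Subgroups of $\E_8$]\label{sub}
Let $\G_2$, $\F_4$, $\E_8$ and $\Spin_n$ denote the split groups. There is a homomorphism $\iota\colon\Spin_{16}\to\E_8$ whose image is the half-spin group $\HSpin_{16}$. It sends the generator of the kernel $\mu_2$ of $\Spin_{16}\to\SO_{16}$ to an element $s$ of order $2$, and $\HSpin_{16}$ is the centralizer of $s$. The Killing form $\kappa$ of $\E_8$ restricts on $\mathfrak{so}_{16}$ to $30$ times the trace form of the vector representation.

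We embed $\G_2$ in $\E_8$ via $\G_2\subset\Spin_7\subset\Spin_{16}$. Its normalizer is $\G_2\times\F_4$, and as a $\G_2$-module
\begin{equation}\label{branch}
\Lie(\E_8)\simeq V_{14}\oplus V_7^{\oplus 26}\oplus V_1^{\oplus 52},
\end{equation}
where $V_d$ is the irreducible module of dimension $d$ (see \cite{Dy52}). These three are the only irreducible modules of dimension at most $16$. The trace form of $V_{14}$ is $4$ times that of $V_7$.

We call a subgroup of a group of type $\E_8$ {\it standard}, if over an algebraic closure it is conjugate to this $\G_2$.
\end{ntt}

\begin{ntt}[Tits construction and Rost invariant]\label{tits}
We identify groups of type $\E_8$ over $F$ with elements of $H^1(F,\E_8)$. A group $G$ {\it arises from the Tits construction}, if it lies in the image of
$$H^1(F,\G_2)\times H^1(F,\F_4)\to H^1(F,\E_8).$$
Since $\G_2\times\F_4$ is the normalizer of $\G_2$, this happens if and only if $G$ has a standard subgroup defined over $F$.

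If $G$ is the image of an octonion algebra $\OO$ with norm form $n_\OO$ and an Albert algebra $\mathcal A$, then $\Aut(\OO)$ is such a subgroup. The $2$-primary component of the Rost invariant $r(G)$ is then the sum of two symbols
\begin{equation}\label{rtits}
e_3(n_\OO)+f_3(\mathcal A)\in H^3(F)\subset H^3(F,\qq/\zz(2))
\end{equation}
(see \cite[Section~11.6]{Ga09}).

The Rost multiplier of $\iota$ is $1$, and the Rost invariant of a $\Spin_{16}$-torsor is the Arason invariant of the underlying quadratic form (see \cite[\S31]{KMRT} and \cite{GaMS03}).
\end{ntt}

\section{Groups of type $\E_8$ attached to $16$-dimensional forms}\label{sec3}

Let $E$ be a field, let $q\in I^3(E)$ be a form of dimension $16$, and put $F=E((c))$. Choose a class $\eta\in H^1(E,\Spin_{16})$ with underlying form $q$. The group $H^1(F,\mu_2)$ acts on $H^1(F,\Spin_{16})$ without changing the underlying form. We define
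\begin{equation}\label{defG}
G=\iota_*\big((c)\cdot\eta_F\big)\in H^1(F,\E_8).
\end{equation}
The statements below hold for every choice of $\eta$.

Here is a more explicit description. Let $G_0=\iota_*(\eta)$. This is a group over $E$ containing $s$, and the centralizer of $s$ is $H=\HSpin(q)$. Put $F'=E((\sqrt c))$ and let $\tau$ be the non-trivial automorphism of $F'/F$. Then $G$ is the twist of $(G_0)_F$ by the cocycle $\tau\mapsto s$. In particular, $G$ contains $H_F$. Write $\g=\g_0\oplus\g_1$ for the decomposition of $\g=\Lie(G_0)$ into the eigenspaces of $s$. Then $\g_0=\mathfrak{so}(q)$ and
\begin{equation}\label{lie}
\Lie(G)=(\g_0\otimes F)\oplus(\g_1\otimes\sqrt c\,F)\subset\g\otimes F'.
\end{equation}

\begin{lem}\label{basic}
The group $G$ has the following properties.

1) Its Rost invariant equals $e_3(q)_F$.

2) It splits over every extension of $F$ over which $q$ is hyperbolic.

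3) If $q$ is anisotropic, then $G$ is anisotropic.
\end{lem}
\begin{proof}
The form underlying $(c)\cdot\eta_F$ is $q_F$, which gives 1) by \ref{tits}. The spinor norm of a hyperbolic form is surjective, so a $\Spin_{16}$-torsor with hyperbolic underlying form is trivial. This gives 2).

Assume that $G$ has a proper parabolic subgroup, and let $X$ be the variety of parabolic subgroups of $G_0$ of the same type. Then there is a point $p\in X(F')$ with $s\tau(p)=p$. Since $X$ is projective, $p$ extends to a point over $E[[\sqrt c]]$. Its reduction is an $E$-point of $X$ fixed by $s$. Thus $G_0$ has a proper parabolic subgroup $P$ which is normalized by $s$ and therefore contains $s$.

Over an algebraic closure choose a maximal torus $T$ of $P$ containing $s$. Then $T\subset H$, and $P$ is defined by a non-trivial cocharacter of $T$. This cocharacter is not central in the semisimple group $H$. Hence $P\cap H$ is a proper parabolic subgroup of $H$. It is defined over $E$, so $q$ is isotropic.
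\end{proof}

\begin{thm}\label{crit}
Assume that $q$ is anisotropic and that $e_3(q)$ is not a symbol. Then the following conditions are equivalent:

1) The group $G$ defined in \eqref{defG} arises from the Tits construction.

2) We have $q\simeq\pi_1\perp\pi_2$ with $\pi_1,\pi_2\in\GP_3(E)$.
\end{thm}
\begin{proof}
Assume 2). The form $\pi_1$ is similar to the norm form of an octonion algebra $\OO$ over $E$. Letting $\Aut(\OO)$ act naturally on $\pi_1$ and trivially on $\pi_2$ we get a homomorphism to $\SO(q)$, which lifts to $\Spin(q)$. Its image in $H_F\subset G$ is a standard subgroup, and 1) follows.

Assume now that $G$ is obtained from an octonion algebra $\OO$ and an Albert algebra $\mathcal A$ over $F$. We derive 2) in three steps.

\smallskip

{\it Step 1.} The algebra $\OO$ is defined over $E$.

By Lemma~\ref{basic} and \eqref{rtits} we have $e_3(q)_F=e_3(n_\OO)+f_3(\mathcal A)$. The left-hand side has residue $0$, so the two symbols on the right have the same residue $\sigma$.

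Suppose that $\sigma\ne0$. By \ref{laurent} the two symbols equal $(ec)\cup\sigma$ and $(e'c)\cup\sigma$ for some $e,e'\in E^\times$. Then $e_3(q)=(ee')\cup\sigma$ is a symbol, contrary to our assumption.

Therefore, $e_3(n_\OO)$ is a symbol over $E$. An octonion algebra is determined by this class, so $\OO\simeq\OO_0\otimes_EF$ for an octonion algebra $\OO_0$ over $E$.

\smallskip

{\it Step 2.} Reduction to the residue field.

Let $\h$ be the Lie algebra of $\Aut(\OO_0)$ and let $W$ be the $7$-dimensional $\h$-module of pure octonions. The standard subgroup $\Aut(\OO)$ of $G$ gives a homomorphism of Lie algebras over $E$
$$f\colon\h\to\Lie(G)\subset\g\otimes F'.$$
Let $0\ne u\in\h$. By \eqref{branch} the characteristic polynomial of $\ad f(u)$ has coefficients in $E$, and
\begin{equation}\label{kill}
\kappa(f(u),f(u))=30\tr_W(u^2).
\end{equation}

Using \eqref{lie} we write $f(u)=\sum_{i\ge m}u_i(\sqrt c)^i$ with $u_i\in\g_{i\bmod 2}$ and $u_m\ne0$. Suppose that $m<0$. Then the characteristic polynomial of $\ad\big((\sqrt c)^{-m}f(u)\big)$ is congruent to $T^{248}$ modulo $\sqrt c$, so $u_m$ is nilpotent. Hence $u_m(\sqrt c)^m$ is a non-zero nilpotent element of $\Lie(G)$. By the Jacobson--Morozov theorem $G$ is isotropic, which contradicts Lemma~\ref{basic}.

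Thus $f(\h)\subset\g\otimes E[[\sqrt c]]$, and taking constant terms we obtain a homomorphism of Lie algebras
$$\bar f\colon\h\to\g_0=\mathfrak{so}(q).$$
Let $V$ be the underlying space of $q$, regarded as an $\h$-module via $\bar f$. Comparing constant terms in \eqref{kill} and using \ref{sub} we get
\begin{equation}\label{trace}
\tr_V(u^2)=\tr_W(u^2)\quad\text{for all }u\in\h.
\end{equation}

\smallskip

{\it Step 3.} Decomposition of $q$.

Let $m_7$ and $m_{14}$ be the multiplicities of $V_7$ and $V_{14}$ in $V$ over an algebraic closure. Formula~\eqref{trace} says that $m_7+4m_{14}=1$. Hence $V$ is isomorphic to the sum of $W$ and a trivial module of dimension $9$, first over an algebraic closure and therefore over $E$.

The two summands are orthogonal with respect to $q$. An invariant quadratic form on $W$ is a multiple of the pure part $n'$ of the norm form $n=\langle1\rangle\perp n'$ of $\OO_0$. So $q\simeq\lambda n'\perp\psi$ with $\lambda\in E^\times$ and $\dim\psi=9$.

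The $10$-dimensional form $\psi\perp\langle-\lambda\rangle$ is Witt equivalent to $q\perp-\lambda n$ and thus lies in $I^3(E)$. By \ref{qf} it is Witt equivalent to some $\pi\in\GP_3(E)$. The forms $q$ and $\lambda n\perp\pi$ are Witt equivalent and have the same dimension, so they are isometric.
\end{proof}

\section{A group which does not arise from the Tits construction}\label{sec4}

Our starting point is the failure of the common value property, called $D(2)$ in \cite{HT98}. The first examples go back to the work of Elman, Lam, Shapiro, Tignol and Wadsworth on multiquadratic extensions \cite{ELTW83}, \cite{STW82}.

\begin{prop}[{see \cite{HT98}}]\label{cv}
Let $k=\qq(z)$. There exist a quadratic extension $K/k$ and two binary quadratic forms over $k$ which represent over $K$ a common element of $K^\times$, but no common element of $k^\times$.
\end{prop}

For a field $k$ and $a\in k^\times$ let $N_k(a)$ be the group of non-zero values of $\pf a$ over $k$. It consists of all $b$ with $(a,b)=0$. Given $a,d_1,d_2\in k^\times$ we put
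$$a_0=a,\quad a_1=ad_1,\quad a_2=ad_2,\quad a_3=ad_1d_2.$$
We call a quadruple $a,b,d_1,d_2\in k^\times$ {\it exceptional}, if the symbol $(a,b)$ vanishes over $k(\sqrt{d_1},\sqrt{d_2})$ and
\begin{equation}\label{exc}
b\notin N_k(a_0)N_k(a_1)N_k(a_2)N_k(a_3).
\end{equation}

\begin{lem}\label{quad}
1) There is an exceptional quadruple over $k=\qq(z)$.

2) An exceptional quadruple remains exceptional over every extension of odd degree.

3) For an exceptional quadruple none of the elements $a_i$ and $a_ia_j$, $i\ne j$, is a square.
\end{lem}
\begin{proof}
1) Let $K=k(\sqrt{d_1})$, $v\pf a$ and $v'\pf{a'}$ be as in Proposition~\ref{cv}, and put $b=vv'$ and $d_2=aa'$. Since the forms have a common value over $K$, we have $b\in N_K(a)N_K(a')$. Over $K(\sqrt{d_2})$ the elements $a$ and $a'$ agree modulo squares, so $(a,b)$ vanishes there.

Suppose that $b=\nu_0\nu_1\nu_2\nu_3$ with $\nu_i\in N_k(a_i)$. Then $\nu_0\nu_1\in N_K(a)$ and $\nu_2\nu_3\in N_K(a')$. The elements $v\nu_0\nu_1$ and $v'\nu_2\nu_3$ of $k^\times$ agree modulo squares. So the first of them is represented over $K$ by both forms, a contradiction.

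2) Let $k'/k$ have odd degree. By the projection formula the norm of $k'/k$ maps $N_{k'}(a_i)$ to $N_k(a_i)$. It maps $b$ to an odd power of $b$, and every $N_k(a_i)$ contains the squares. Hence \eqref{exc} persists over $k'$.

3) If $a_i$ is a square, then $N_k(a_i)=k^\times$, which contradicts \eqref{exc}.

Suppose that one of $d_1$, $d_2$, $d_1d_2$ is a square. Then $k(\sqrt{d_1},\sqrt{d_2})=k(\sqrt{d_j})$ for $j=1$ or $j=2$, so $(a,b)=(d_j,g)$ for some $g\in k^\times$. By the common slot theorem there is $w\in k^\times$ with $(a,b)=(a,w)=(d_j,w)$. Then $bw\in N_k(a_0)$ and $w\in N_k(a_j)$, which again contradicts \eqref{exc}.
\end{proof}

To an exceptional quadruple over $k$ we attach the $8$-dimensional form
\begin{equation}\label{phi}
\varphi=b\pf{a_0}\perp-x\pf{a_1}\perp-y\pf{a_2}\perp xy\pf{a_3}
\end{equation}
over the rational function field $k(x,y)$. We put $E_0=k((x))((y))$.

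\begin{lem}\label{eight}
1) The form $\varphi$ lies in $I^2(k(x,y))$, and $A=e_2(\varphi)$ is a sum of two symbols.

2) Over $E_0$ the class $A$ is not a symbol.

3) Over $E_0$ the form $\varphi$ is anisotropic and has no subform in $\GP_2(E_0)$.
\end{lem}
\begin{proof}
1) In the Witt ring we have $\lambda\pf a=\pf a-\pf{\lambda,a}$ and
$$\pf{a_0}-\pf{a_1}-\pf{a_2}+\pf{a_3}=-a\pf{d_1,d_2}.$$
Therefore,
$$\varphi=-a\pf{d_1,d_2}-\pf{b,a_0}+\pf{x,a_1}+\pf{y,a_2}-\pf{xy,a_3}.$$
So $\varphi\in I^2$ and
$$A=B+(x,d_2)+(y,d_1),\quad\text{where }B=(d_1,d_2)+(a,b)\in H^2(k).$$
This class vanishes after adjoining $\sqrt{d_1}$ and $\sqrt{d_2}$. Its index thus divides $4$, and it is a sum of two symbols by Albert's theorem \cite[(16.1)]{KMRT}.

2) The residue of $A$ with respect to $y$ is $(d_1)\ne0$. If $A$ is a symbol, then $A=(ey,d_1)$ with $e\in k((x))^\times$, and $B+(x,d_2)=(e,d_1)$ vanishes over $k(\sqrt{d_1})((x))$. Taking the residue with respect to $x$ we see that $d_2$ is a square in $k(\sqrt{d_1})$. This is impossible by part 3) of Lemma~\ref{quad}.

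3) The binary forms $\pf{a_i}$ are anisotropic over $k$ by Lemma~\ref{quad}, so $\varphi$ is anisotropic by Springer's theorem. Let $\rho$ be a $4$-dimensional subform of $\varphi$ of determinant $1$. By \ref{laurent}, applied twice,
$$\rho\simeq b\rho_0\perp-x\rho_1\perp-y\rho_2\perp xy\rho_3,$$
where $\rho_i$ is a subform of $\pf{a_i}$ over $k$. Put $n_i=\dim\rho_i\le2$. The exponents $n_1+n_3$ of $x$ and $n_2+n_3$ of $y$ in $\det\rho$ are even, and $\sum n_i=4$. Hence all $n_i$ have the same parity.

If they are even, then $n_i=n_j=2$ for some $i\ne j$ and $\det\rho=a_ia_j$, which is not a square. If they are odd, then $\rho_i=\langle\nu_i\rangle$ with $\nu_i\in N_k(a_i)$ and $\det\rho=b\nu_0\nu_1\nu_2\nu_3$, which is not a square by \eqref{exc}. In both cases we have a contradiction.
\end{proof}

\begin{lem}\label{sixteen}
Let $E=E_0((t))$ and $q=\pf t\otimes\varphi\in I^3(E)$. Then $q$ is anisotropic, $e_3(q)$ is not a symbol, and $q$ has no subform in $\GP_3(E)$.
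\end{lem}
\begin{proof}
The residue forms of $q$ are $\varphi$ and $-\varphi$, and the residue of $e_3(q)=(t)\cup A$ is $A$. So the first two assertions follow from Lemma~\ref{eight} and \ref{laurent}.

Let $\pi\in\GP_3(E)$ be a subform of $q$. By \ref{laurent} there are two cases. If $\pi$ is similar to a Pfister form defined over $E_0$, then one of its residue forms lies in $\GP_3(E_0)$. This form must be $\pm\varphi$, so $A=0$. Otherwise $\pi$ is similar to $\pf{et}\otimes\rho$ with $e\in E_0^\times$ and a $2$-fold Pfister form $\rho$ over $E_0$. Then $\varphi$ has a subform similar to $\rho$. Both conclusions contradict Lemma~\ref{eight}.
\end{proof}

\begin{thm}\label{main}
Over the rational function field $F_0=\qq(z,x,y,t,c)$ there exists a group $G$ of type $\E_8$ with the following properties:

1) The group $G$ splits over a quadratic extension of $F_0$.

2) The Rost invariant $r(G)$ is a sum of two symbols in $H^3(F_0)$ with a common slot.

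3) For every extension $L/F_0$ of odd degree the group $G_L$ does not arise from the Tits construction.
\end{thm}
\begin{proof}
Choose an exceptional quadruple over $k=\qq(z)$, and let $q=\pf t\otimes\varphi$ over $k(x,y,t)$ with $\varphi$ as in \eqref{phi}. Lift $q$ to a class $\eta\in H^1(k(x,y,t),\Spin_{16})$ and define $G$ over $F_0$ by formula~\eqref{defG}.

The proof of the first two parts of Lemma~\ref{basic} applies over $F_0$. So $G$ splits over $F_0(\sqrt t)$ and $r(G)=(t)\cup A$. Together with Lemma~\ref{eight} this gives 1) and 2).

Put $F=k((x))((y))((t))((c))$. If $L/F_0$ has odd degree, then one of the field factors of $L\otimes_{F_0}F$ has odd degree over $F$. It suffices therefore to prove 3) for extensions $L$ of $F$ of odd degree. Applying \ref{laurent} four times we get
$$L=k'((x'))((y'))((t'))((c')),$$
where $k'/k$ has odd degree and $x'$, $y'$, $t'$, $c'$ agree with $x$, $y$, $t$, $c$ modulo squares.

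Our quadruple is exceptional over $k'$ by Lemma~\ref{quad}. Hence Lemma~\ref{sixteen} applies to $q$ over $E'=k'((x'))((y'))((t'))$: this form is anisotropic, its Arason invariant is not a symbol, and it is not an orthogonal sum of two forms in $\GP_3(E')$. The group $G_L$ is the group \eqref{defG} attached to $\eta_{E'}$ over $L=E'((c'))$. By Theorem~\ref{crit} it does not arise from the Tits construction.
\end{proof}

\begin{cor}
There is a field without non-trivial extensions of odd degree and two groups of type $\E_8$ over it with the same Rost invariant, of which exactly one arises from the Tits construction.
\end{cor}
\begin{proof}
Write $r(G)=\alpha_1+\alpha_2$ with symbols $\alpha_i$, and let $\OO_i$ be the octonion algebra with invariant $\alpha_i$. Let $G'$ be obtained from $\OO_1$ and a reduced Albert algebra with coordinate algebra $\OO_2$. Then $r(G')=r(G)$.

Now pass to the fixed field of a Sylow $2$-subgroup of the absolute Galois group of $F_0$. A Tits construction of $G$ over this field would be defined over a finite extension of $F_0$ of odd degree, and this is excluded by Theorem~\ref{main}.
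\end{proof}

\begin{rem}
Theorem~\ref{crit} describes the image of the Tits construction only within the family \eqref{defG}. We do not have a criterion for arbitrary groups of type $\E_8$. The Rost invariant in Theorem~\ref{main} is not a symbol, and we make no claim about groups whose Rost invariant is one.
\end{rem}

\begin{thebibliography}{ELTW83}

\bibitem[Dy52]{Dy52} E.\,B.~Dynkin, {\it Semisimple subalgebras of semisimple Lie algebras}, Mat. Sbornik {\bf 30} (1952), 349--462.

\bibitem[ELTW83]{ELTW83} R.~Elman, T.\,Y.~Lam, J.-P.~Tignol, A.\,R.~Wadsworth, {\it Witt rings and Brauer groups under multiquadratic extensions, I}, Amer. J. Math. {\bf 105} (1983), 1119--1170.

\bibitem[Ga09]{Ga09} S.~Garibaldi, {\it Cohomological invariants: exceptional groups and spin groups}, Mem. Amer. Math. Soc. {\bf 200} (2009), no.~937.

\bibitem[GaMS03]{GaMS03} S.~Garibaldi, A.~Merkurjev, J.-P.~Serre, {\it Cohomological invariants in Galois cohomology}, University Lecture Series {\bf 28}, Amer. Math. Soc., 2003.

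\bibitem[GaPe07]{GaPe07} S.~Garibaldi, H.\,P.~Petersson, {\it Groups of outer type $E_6$ with trivial Tits algebras}, Transform. Groups {\bf 12} (2007), 443--474.

\bibitem[GP24]{GP24} N.~Geldhauser, V.~Petrov, {\it Tits construction and the Rost invariant}, preprint, 2024.

\bibitem[HT98]{HT98} D.\,W.~Hoffmann, J.-P.~Tignol, {\it On $14$-dimensional quadratic forms in $I^3$, $8$-dimensional forms in $I^2$, and the common value property}, Doc. Math. {\bf 3} (1998), 189--214.

\bibitem[IK00]{IK00} O.\,T.~Izhboldin, N.\,A.~Karpenko, {\it Some new examples in the theory of quadratic forms}, Math. Z. {\bf 234} (2000), 647--695.

\bibitem[KMRT]{KMRT} M.-A.~Knus, A.~Merkurjev, M.~Rost, J.-P.~Tignol, {\it The book of involutions}, Colloquium Publications {\bf 44}, Amer. Math. Soc., 1998.

\bibitem[Lam]{Lam} T.\,Y.~Lam, {\it Introduction to quadratic forms over fields}, Graduate Studies in Mathematics {\bf 67}, Amer. Math. Soc., 2005.

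\bibitem[PR22]{PR22} V.~Petrov, S.\,W.~Rigby, {\it The Allison--Faulkner construction of $E_8$}, Canad. Math. Bull. {\bf 65} (2022).

\bibitem[STW82]{STW82} D.\,B.~Shapiro, J.-P.~Tignol, A.\,R.~Wadsworth, {\it Witt rings and Brauer groups under multiquadratic extensions, II}, J. Algebra {\bf 78} (1982), 58--90.

\bibitem[Ti66]{Ti66} J.~Tits, {\it Alg\`ebres alternatives, alg\`ebres de Jordan et alg\`ebres de Lie exceptionnelles. I. Construction}, Indag. Math. {\bf 28} (1966), 223--237.

\bibitem[Ti90]{Ti90} J.~Tits, {\it Strongly inner anisotropic forms of simple algebraic groups}, J. Algebra {\bf 131} (1990), 648--677.

\end{thebibliography}

\end{document}
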